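\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}

\def\reg{\operatorname{reg}}
\def\height{\operatorname{ht}}
\def\rank{\operatorname{rank}}
\def\Proj{\operatorname{Proj}}
\def\ini{\operatorname{in}}
\def\dv{\operatorname{div}}
\def\mm{{\mathfrak m}}
\def\fa{{\mathfrak a}}
\def\fb{{\mathfrak b}}
\def\PP{{\mathbb P}}
\def\ZZ{{\mathbb Z}}
\def\cO{{\mathcal O}}
\def\cI{{\mathcal I}}
\def\cJ{{\mathcal J}}
\def\cF{{\mathcal F}}
\def\To{\longrightarrow}

\begin{document}

\title[Mixed multiplicities and regularity]{Mixed multiplicities and the regularity\\ of integrally closed ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{13D40, 13H15, 13A30, 14C17}
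\keywords{Rees algebra, mixed multiplicity, Segre class, integral closure, Castelnuovo-Mumford regularity}

\begin{abstract}
We show that the leading coefficients of the Hilbert polynomial of the bigraded Rees algebra of a homogeneous ideal bound the regularity of the subscheme defined by its integral closure. The bound holds in every equidimensional standard graded algebra, depends on that algebra only through its dimension, and has the best possible exponents. We deduce an extension of Kleiman's finiteness theorem, and we determine up to constants which sequences of integers are mixed multiplicities of Rees algebras.
\end{abstract}
\maketitle

\section*{Introduction}

Let $A$ be an equidimensional standard graded algebra of dimension $s+1$ over a field $k$, with maximal graded ideal $\mm$. Let $I$ be a homogeneous ideal with $1\le \height I\le s$. The Rees algebra $A[It]$ is bigraded by the spaces $(I^v)_ut^v$. Hoang and Trung [HT] proved that if $I$ is generated in degrees at most $d$, then $\dim_k(I^v)_u$ agrees for $u-dv\gg0$ and $v\gg0$ with a polynomial
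$$P_{A[It]}(u,v)=\sum_{i=0}^s\frac{e_i}{i!(s-i)!}u^iv^{s-i}+\text{terms of lower degree}.$$
The integers $e_i=e_i(A[It])$ are the {\it mixed multiplicities} of $A[It]$. The last one is the multiplicity of $A$. The others may be negative: for $i<s$, the number $-e_i$ is the degree of the $i$-dimensional part of the Segre class of $\Proj A/I$ in $\Proj A$.

In [HT] the mixed multiplicities are computed from the generators of $I$ for several classes of ideals. We ask, conversely, what they say about $I$, and which values they can take. They do not change if $I$ is replaced by
$$\widehat I:=\overline I:\mm^\infty,$$
the saturation of its integral closure. So the most one can hope for is that they control $\widehat I$. We shall see that they do. Put $e_i^-=\max\{-e_i,0\}$ and $\gamma=16^{s+1}$. Our main result (Theorem \ref{main}) is the bound
$$\reg A/\widehat I<\max_{0\le i<s}\,(\gamma e_i^-)^{2^i}.$$
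It holds in every characteristic. It involves neither the degrees of the generators of $I$ nor the multiplicity, the embedding dimension or the singularities of $A$. None of the exponents $2^i$ can be lowered (Theorem \ref{range}).

The closest earlier results are the classical boundedness theorems. Mumford [Mu] and Gotzmann [Go] bounded the regularity of a subscheme in terms of its whole Hilbert polynomial. Kleiman [Kl2, Corollary 6.11] showed that reduced equidimensional algebras of given dimension and multiplicity have only finitely many Hilbert functions; see [RTV] and [Ho] for effective versions and for arbitrary reduced algebras. These results do not apply here, because $A/\widehat I$ may be non-reduced and may have embedded components, and its Hilbert polynomial is not given. We prove that $e_0,\ldots,e_{s-1}$ leave only finitely many possibilities for the Hilbert function of $A/\widehat I$. Kleiman's theorem is the case $A=B[x]$, $I=(x)$. Moreover, if $A$ is reduced and $I$ is integrally closed, then the leading form of $P_{A[It]}(u,v)$ determines the whole polynomial up to finitely many possibilities (Theorem \ref{finite}).

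Some relations between intersection numbers and the complexity of an ideal were known before. Cutkosky, Ein and Lazarsfeld [CEL] bounded the degrees of the distinguished subvarieties of an ideal by the asymptotic regularity of its powers, and our estimate goes in the opposite direction. Cid-Ruiz [Ci] showed that two ideal sheaves with the same Segre degrees have the same integral closure if one contains the other. Our finiteness theorem says what remains true without the containment.

The proof also gives inequalities among the mixed multiplicities, namely
$$e_i\le\max_{i<l<s}\,(\gamma e_l^-)^{2^{l-i}}\qquad (i<s).$$
The familiar restriction on mixed multiplicities is log-concavity, which characterizes the multidegrees of standard bigraded domains up to a positive multiple [Hu]. It can be applied to $A[It]$ only after a change of the bigrading which involves $d$, whereas the above inequalities are free of $d$. We will show that they become sufficient when the constants are changed (Theorem \ref{range}). This is an analogue, up to constants, of Macaulay's characterization of Hilbert polynomials [Ma]. We obtain an exact characterization when $\dim A/I\le2$ and when $A$ is a polynomial ring in at most four variables (Corollary \ref{exact}). The exact characterization in general remains open.

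The main difficulty is to bound the sections of negative degree on the scheme defined by $\widehat I$. The mixed multiplicities only carry information on high powers of $I$, and such a section need not extend to the schemes defined by these powers. In characteristic $p$, however, its Frobenius powers do extend. Multiplying them by elements of the powers of $I$, we produce enough cohomology to be visible in the leading form of $P_{A[It]}(u,v)$. The case of characteristic zero follows by reduction modulo $p$.

Section 1 bounds the cohomology of high powers by the mixed multiplicities, and Section 2 contains the Frobenius argument. The two are combined in Section 3. Section 4 treats finiteness and Section 5 the range of the mixed multiplicities. We follow [Fu] for intersection theory and [SH] for integral closure. The maximum of an empty set of non-negative numbers is $0$.

\section{Hyperplane sections of powers of an ideal}

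In the first two sections the base field $k$ is infinite. By a {\it pair} of dimension $n\ge1$ we mean a reduced closed subscheme $Y\subseteq\PP^N_k$ of pure dimension $n$ together with an ideal sheaf $\cI\subseteq\cO_Y$ which vanishes on no component of $Y$.

Let $\pi:X\to Y$ be the normalized blow-up of $\cI$. It is a disjoint union of normal varieties. Let $H$ be the pull-back of the hyperplane class, and write
$$\cI\cO_X=\cO_X(-E),\qquad E=\sum r_FF,$$
where the $F$ are prime divisors with valuations $\nu_F$. We set
$$\sigma_j:=-(-E)^j\cdot H^{n-j},\qquad j=1,\ldots,n.$$
Let $\cI_v$ be the integral closure of $\cI^v$ and $Z_v\subset\PP^N$ the subscheme of $Y$ which it defines. Then $\cI_v$ is the kernel of $\cO_Y\to\pi_*\cO_{vE}$. In other words, a germ $f$ at a point $y$ lies in $\cI_v$ if and only if $\nu_F(f)\ge vr_F$ for all $F$ which meet $\pi^{-1}(y)$.

Let $S=k[x_0,\ldots,x_N]$. For a closed subscheme $Z\subset\PP^N$ let $I_Z$ be its saturated ideal, $R_Z=S/I_Z$, and $h_Z$ the Hilbert function of $R_Z$. Recall that
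$$\reg R_Z=\sup\{u+i\mid H^i_\mm(R_Z)_u\ne0\},$$
which is $-\infty$ if $Z=\emptyset$. If $d\ge0$ and $\reg R_Z<d$, then $I_Z$ is generated in degrees at most $d$.

Let $K=k(w_1,\ldots,w_N)$ be purely transcendental over $k$, and put $x=x_0+w_1x_1+\cdots+w_Nx_N$. The {\it generic hyperplane section} $Z'\subset\PP^{N-1}_K$ is cut out on $Z_K$ by $x$. Whenever we compare $Z$ with $Z'$, we extend scalars to $K$. Let $\alpha_Z(u)$ be the codimension of the image of $(I_Z)_u$ in $(I_{Z'})_u$, and put
$$z(Z):=\sum_u\alpha_Z(u).$$
For space curves this is known as the number of sporadic zeros [Gr].

The scheme $Y'$ is the generic fibre, over the dual projective space, of the incidence scheme, which is a projective bundle over $Y$. Hence $Y'\to Y$ is a localization of a smooth morphism. It follows that $Y'$ is reduced and $X\times_YY'$ is normal. For $n\ge2$ we thus get a pair $(Y',\cI\cO_{Y'})$ of dimension $n-1$ with the same numbers $\sigma_1,\ldots,\sigma_{n-1}$. By flat base change, the schemes attached to this pair are the $Z_v'$.

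Let $Y^{(j)}$ and $Z_v^{(j)}$ be obtained from $Y$ and $Z_v$ by $n-j$ successive generic hyperplane sections. We put $d_0=0$ and, for $j=1,\ldots,n$,
$$d_j:=\sum_{i=1}^jz(Z_1^{(i)}),\qquad b_j:=\limsup_{v\to\infty}\frac{j!\,z(Z_v^{(j)})}{v^j}.$$
The goal of this section is the following estimate.

\begin{Proposition}\label{asymptotic}
The numbers $b_j$ are finite and satisfy
$$0\le b_j\le\sigma_j+\sum_{i=1}^{j-1}\binom ji b_id_i^{\,j-i}.$$
\end{Proposition}

We begin with some elementary properties of $z(Z)$. Let $\beta_Z(u)$ be the dimension of the cokernel of
$$x:H^1_\mm(R_Z)_{u-1}\To H^1_\mm(R_Z)_u,$$
and let $\lambda(Z)$ be the dimension of the space of sections of $\cO_Z$ with finite support. Part (e) below is essentially Mumford's argument [Mu, Lecture 14].

\begin{Lemma}\label{basic}
Let $Z\subset\PP^N$ be a proper closed subscheme.\par
{\rm (a)} $h_Z(u)-h_Z(u-1)=h_{Z'}(u)+\alpha_Z(u)$, and $\alpha_Z(u)=0$ unless $0\le u\le\reg R_Z$.\par
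{\rm (b)} $\beta_Z(u)\le z(Z')$ for all $u$, and $\beta_Z(u)=0$ for $u\ge\reg R_{Z'}$. For $u<0$, the number $\beta_Z(u)$ is the rank of the restriction $H^0(\cO_Z(u))\to H^0(\cO_{Z'}(u))$.\par
{\rm (c)} If $\delta>z(Z)$, then every section of $\cO_Z(-\delta)$ has finite support.\par
{\rm (d)} $z(Z)=\lambda(Z)+\sum_u\beta_Z(u)$.\par
{\rm (e)} If $d\ge0$ and $\reg R_{Z'}<d$, then $\reg R_Z<d+z(Z)$.
\end{Lemma}

\begin{proof}
Put $R=R_Z$. The form $x$ is a non-zerodivisor on $R$, and $R_{Z'}$ is the quotient of $R/xR$ by $H^0_\mm(R/xR)$. Hence $\alpha_Z(u)=\dim H^0_\mm(R/xR)_u$, and there is an exact sequence
$$0\To H^0_\mm(R/xR)_u\To H^1_\mm(R)_{u-1}\overset x\To H^1_\mm(R)_u\To H^1_\mm(R_{Z'})_u.$$
This gives (a). Since $H^1_\mm(R)$ vanishes in large degrees, it also gives
\begin{equation}\label{h1}
\dim H^1_\mm(R)_u=\sum_{i>u}\big(\alpha_Z(i)-\beta_Z(i)\big)\le z(Z).
\end{equation}
Now (b) follows from the exact sequence, from (\ref{h1}) applied to $Z'$, and from the equality $H^1_\mm(R)_u=H^0(\cO_Z(u))$ for $u<0$.

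Suppose that a section $\xi$ of $\cO_Z(-\delta)$, $\delta\ge1$, has support of positive dimension. Then the cyclic module $S\xi$ has dimension at least two, so $\dim S_{\delta-1}\xi\ge\delta$. This space lies in $H^0(\cO_Z(-1))$. Hence $\delta\le z(Z)$ by (\ref{h1}), which proves (c). In particular, $\dim H^1_\mm(R)_u=\lambda(Z)$ for $u\ll0$, and (d) follows from (\ref{h1}).

For (e), the long exact sequence shows that $x$ is injective on $H^i_\mm(R)_u$ for $i\ge2$ and $u\ge d-i$. Hence these spaces vanish. There is an integer $u_1$ with $d\le u_1\le d+z(Z)$ and $\alpha_Z(u_1)=0$. As $I_{Z'}$ is generated in degrees at most $d$, we have $\alpha_Z(u)=0$ for all $u\ge u_1$. By (\ref{h1}), $H^1_\mm(R)_u=0$ for $u\ge u_1-1$.
\end{proof}

The scheme $Z_v^{(1)}$ is finite, so its generic hyperplane section is empty. By induction on $j$, parts (e) and (a) give
\begin{equation}\label{regd}
\reg R_{Z_1^{(j)}}<d_j
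\end{equation}
and
\begin{equation}\label{series}
\sum_uh_{Z_v^{(j)}}(u)T^u=\sum_{i=1}^j\sum_u\alpha_{Z_v^{(i)}}(u)\frac{T^u}{(1-T)^{j-i+1}}.
\end{equation}

The next lemma is a standard cohomological counterpart of [HT, Theorem 1.1].

\begin{Lemma}\label{vanishing}
Assume that $d\ge0$ and that $\cI_1(d)$ is globally generated. There is an integer $u_0$ such that the following hold for all $v\gg0$.\par
{\rm (a)} For all $u$, the number $\chi(\cI_v(u))$ is given by a polynomial in $u,v$ with leading form $(uH-vE)^n/n!$.\par
{\rm (b)} For $u\ge dv+u_0$, the sheaf $\cI_v(u)$ has no higher cohomology, the map $(I_{Z_v})_u\to H^0(\cI_v(u))$ is surjective, and $\alpha_{Z_v}(u)=0$.
\end{Lemma}

\begin{proof}
The sections of $\cI_1(d)$ embed the blow-up $B$ of $\cI_1$ in a product $\PP^N\times\PP^{N'}$. Its normalization is $X$, and $\cO(0,1)$ pulls back to $dH-E$. Since $\bigoplus\cI_v$ is a finite module over $\bigoplus\cI_1^v$, it defines a coherent sheaf $\cF$ on $B$, of rank one on every component. For $v\gg0$ and all $u,i$ we have
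$$H^i(Y,\cI_v(u))=H^i(B,\cF(u-dv,v)).$$
So (a) is Snapper's theorem [Kl1], and the first claim of (b) is Serre vanishing on a product of projective spaces. We enlarge $u_0$ so that this vanishing holds for $u\ge dv+u_0-1$ and $S_u\to H^0(\cO_Y(u))$ is surjective for $u\ge u_0-1$. Then the second claim is clear. Moreover $H^1_\mm(R_{Z_v})_{u-1}=0$ for $u\ge dv+u_0$, which gives the third.
\end{proof}

\begin{proof}[Proof of Proposition \ref{asymptotic}]
We evaluate the Hilbert polynomial of $Z_v^{(j)}$ at $-1$ in two ways, by (\ref{series}) and by Lemma \ref{vanishing}(a). Since $\binom{a-1-u}{a}=(-1)^a\binom ua$, we obtain
\begin{equation}\label{moment}
\sum_{i=1}^j(-1)^{j-i}\sum_u\binom u{j-i}\alpha_{Z_v^{(i)}}(u)=\frac{\sigma_j}{j!}v^j+O(v^{j-1}).
\end{equation}
The term with $i=j$ is $z(Z_v^{(j)})$. By (\ref{regd}) and Lemma \ref{vanishing}(b), the inner sum only involves $0\le u\le d_iv+O(1)$. Therefore
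$$z(Z_v^{(j)})\le\frac{\sigma_j}{j!}v^j+\sum_{i=1}^{j-1}z(Z_v^{(i)})\frac{(d_iv+O(1))^{j-i}}{(j-i)!}+O(v^{j-1}).$$
The assertion follows by induction on $j$.
\end{proof}

\section{Sections with finite support}

Let $(Y,\cI)$ be a pair of dimension $n$. Assume for the moment that $k$ has characteristic $p>0$, and let $q$ be a power of $p$. Let $\xi$ be a section of $\cO_{Z_1}(e)$, $e\in\ZZ$. Two local lifts of $\xi$ to $Y$ are congruent modulo $\cI_1$, so their $q$th powers are congruent modulo $\cI_q$. Since $\cI_q^2\subseteq\cI_{2q}$, there is a well-defined linear map
$$\Phi_{\xi,q,u}:(I_{Z_q})_u\To H^0(\cO_{Z_{2q}}(u+eq)),\qquad f\longmapsto f\xi^q.$$
The sections in its image are supported in the support of $\xi$. We will show that one suitable $\xi$ accounts for a whole space of sections.

\begin{Proposition}\label{frobenius}
Assume that $k$ has characteristic $p>0$, that $d\ge1$, and that $\cI_1(d)$ is globally generated. Let $W\subseteq H^0(\cO_{Z_1}(e))$ be a space of sections with finite support. Then there are $\xi\in W$ and a constant $C$ such that
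$$\rank\Phi_{\xi,q,u}\ge\frac{\dim W}{n!}q^n-Cq^{n-1}$$
for all powers $q$ of $p$ and all $u\ge2dq$.
\end{Proposition}

The proof rests on two lemmas which hold in every characteristic. The first is a variant of an estimate of Koll\'ar and Matsusaka [KM]. We include a proof since our fields need not be perfect.

\begin{Lemma}\label{sections}
Let $V$ be a normal integral projective scheme of dimension $m\ge1$ over a field. Let $L$ be an ample globally generated Cartier divisor and $D$ a Weil divisor on $V$. If $\theta\ge0$ and $D\cdot L^{m-1}\le\theta L^m$, then
$$h^0(D)\le\binom{\lfloor\theta\rfloor+m}{m}L^m.$$
\end{Lemma}

\begin{proof}
Let $V_1$ be the generic member of $|L|$, defined over a purely transcendental extension. As in Section 1, $V_1\to V$ is a localization of a projective bundle. Hence $V_1$ is normal and integral, and $\cO_V(D)$ pulls back to $\cO_{V_1}(D_1)$, where $D_1$ is the flat pull-back of $D$. The divisor $D-iL$ has negative degree for $i>\theta$, so it has no sections. Restricting the divisors $D-iL$ to $V_1$ one after another, we get
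$$h^0(D)\le\sum_{i=0}^{\lfloor\theta\rfloor}h^0(V_1,D_1-iL).$$
If $m=1$, every summand equals $\deg L$. If $m>1$, the $i$th summand is at most $\binom{\lfloor\theta\rfloor-i+m-1}{m-1}L^m$ by induction. In both cases the sum has the required bound.
\end{proof}

The second lemma is where integral closedness enters.

\begin{Lemma}\label{length}
Let $\cJ\supseteq\cI_1$ be an ideal sheaf such that $\cJ/\cI_1$ has finite support. Put $G=\sum(r_F-\nu_F(\cJ))F$. Then $0\le G\le E$, the set $\pi(G)$ is finite, and
$$h^0(\cJ/\cI_1)\le G\cdot(-E)^{n-1}.$$
\end{Lemma}

\begin{proof}
The first two claims are clear. Fix a point $y$ in the support of $\cJ/\cI_1$ and put $J=\cJ_y$. For $0\le\theta\le1$ let
$$J_\theta:=\{f\in J\mid \nu_F(f)\ge\theta r_F\text{ for all $F$ which meet }\pi^{-1}(y)\}.$$
This is a filtration from $J_0=J$ to $J_1=(\cI_1)_y$ with finitely many jumps. Its graded piece at $\theta<1$ embeds in the direct sum over $F$ of the spaces
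$$U_{F,\theta}:=J_\theta/\{f\in J_\theta\mid\nu_F(f)>\theta r_F\}.$$
If $U_{F,\theta}\ne0$, then $\theta r_F$ is an integer with $\nu_F(\cJ)\le\theta r_F<r_F$. So $F$ is a component of $G$ lying over $y$, and it occurs for at most $r_F-\nu_F(\cJ)$ values of $\theta$. It is therefore enough to show that
$$\dim_kU_{F,\theta}\le F\cdot(-E)^{n-1}.$$

Choose $f_0\in J_\theta$ with $\nu_F(f_0)=\theta r_F$. The map $f\mapsto(f/f_0)|_F$ embeds $U_{F,\theta}$ in the field $k(F)$. If $n=1$, we are done. Let $n\ge2$, and let $V$ be the normalization of $F$. Since $F$ lies in a fibre of $\pi$, the pull-back $L$ of $-E$ to $V$ is ample and globally generated. Write $\theta=a/b$ with integers $a\ge0$, $b>0$. As $X$ is normal, $f^b$ is a section of $\cO_X(-aE)$ near $\pi^{-1}(y)$ for every $f\in J_\theta$. In particular, $f_0^b$ cuts out a divisor $D_0\in|aL|$ on $V$, and
$$b\dv\big((f/f_0)|_V\big)+D_0\ge0$$
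whenever $f$ has a non-zero class in $U_{F,\theta}$. Thus $U_{F,\theta}$ embeds in $H^0(V,\lfloor D_0/b\rfloor)$. This divisor has degree at most $\theta L^{n-1}$, and $\theta<1$. Lemma \ref{sections} gives $\dim_kU_{F,\theta}\le L^{n-1}$, as required.
\end{proof}

\begin{proof}[Proof of Proposition \ref{frobenius}]
Let $\cJ\supseteq\cI_1$ be the ideal for which $(\cJ/\cI_1)(e)$ is generated by $W$, and let $G$ be as in Lemma \ref{length}. Let $F$ be a component of $G$. Since $\nu_F(\cJ)<r_F$, the condition $\nu_F(\xi)>\nu_F(\cJ)$ does not depend on the local lift of $\xi\in W$, and it defines a proper subspace of $W$. As $k$ is infinite, we can choose $\xi\in W$ with $\nu_F(\xi)=\nu_F(\cJ)$ for all components $F$ of $G$.

A linear form which vanishes at no point of the support of $\xi$ maps the image of $\Phi_{\xi,q,u}$ injectively into that of $\Phi_{\xi,q,u+1}$. So we may assume that $u=2dq$. We may also assume that $q$ is large.

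The divisor $L=2dH-E=dH+(dH-E)$ is ample and globally generated on $X$. By Lemma \ref{vanishing}, $\Phi_{\xi,q,u}$ factors through a surjection onto $H^0(\cI_q(u))$, and this subspace of $H^0(X,qL)$ has dimension $L^nq^n/n!+O(q^{n-1})$. If $f\in H^0(\cI_q(u))$ and $f\xi^q$ vanishes on $Z_{2q}$, then
$$\nu_F(f)\ge2qr_F-q\nu_F(\cJ)=qr_F+q(r_F-\nu_F(\cJ))$$
for all components $F$ of $G$. This means that $f\in H^0(X,q(L-G))$.

We estimate the last space on each connected component of $X$. On such a component put $\Delta=G\cdot L^{n-1}$. Since $G\le E$ and $L-E=2(dH-E)$ is globally generated, we have $0\le\Delta\le L^n$. We apply Lemma \ref{sections} with $\theta=q(1-\Delta/L^n)$ and use $(1-\Delta/L^n)^n\le1-\Delta/L^n$. Summing over the components, we get
$$h^0(X,q(L-G))\le\frac{L^n-G\cdot L^{n-1}}{n!}q^n+O(q^{n-1}).$$
Hence $\rank\Phi_{\xi,q,u}\ge(G\cdot L^{n-1})q^n/n!-O(q^{n-1})$. Finally, $\pi(G)$ is finite, so $G\cdot L^{n-1}=G\cdot(-E)^{n-1}$. This is at least $\dim W$ by Lemma \ref{length}.
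\end{proof}

\section{Bound for the regularity}

We return to the situation of the introduction. Thus $k$ is any field, $A$ is an equidimensional standard graded algebra of dimension $s+1$, and $I$ is a homogeneous ideal with $1\le\height I\le s$.

\begin{Theorem}\label{main}
Put $e_i=e_i(A[It])$, $\gamma=16^{s+1}$ and $M=\max_{0\le i<s}(\gamma e_i^-)^{2^i}$.\par
{\rm (a)} $\reg A/\widehat I<M$. In particular, $\widehat I$ is generated in degrees at most $M$.\par
{\rm (b)} $e_i\le\max_{i<l<s}(\gamma e_l^-)^{2^{l-i}}$ for $i=0,\ldots,s-1$.\par
{\rm (c)} The Hilbert series of $A/\widehat I$ is a sum of at most $M$ series $T^u/(1-T)^j$, repetitions allowed, with $0\le u<M$ and $1\le j\le s$.
\end{Theorem}

\noindent{\it Remark.} By (a), the divisor $MH-E$ is globally generated on the normalized blow-up. So $M$ also bounds the $s$-invariant of [CEL]. The equidimensionality of $A$ cannot be omitted, because the components of smaller dimension do not contribute to the mixed multiplicities.\medskip

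The first example below shows that one has to pass to the integral closure. The second shows that $e_0$ is needed even for unmixed ideals with a fixed radical.

\begin{Example}\label{closure}
Let $A=k[x,y,z,w]$ and $I=(x^2,y^2,xyz^a)$, $a\ge1$. Then $I$ is saturated and has a minimal generator of degree $a+2$. Its integral closure is $J=(x,y)^2$, and $J^v/I^v$ is a direct sum of $v$ shifted copies of $k[z,w]/(z^a)$. Hence
$$P_{A[It]}(u,v)=P_{A[Jt]}(u,v)-av,$$
and the mixed multiplicities do not depend on $a$.
\end{Example}

\begin{Example}
In the same ring let $I=(x^2,xy,y^2,xz^a-yw^a)$, $a\ge1$. It defines a double line $Z$ of arithmetic genus $-a$, which in suitable local coordinates is given by $(x,y^2)$. So $I=\widehat I$. The normal bundle of $Z$ has degree $6-2a$, whence $(e_0,e_1,e_2)=(6-2a,-2,0)$. The large generator of $I$ is reflected in the subsheaf $\cO_{\PP^1}(a-1)$ of $\cO_Z$, which provides sections of negative degree when $a\ge2$.
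\end{Example}

The following proposition is the heart of the proof. It bounds $z(Z_1)$ by its asymptotic counterpart.

\begin{Proposition}\label{key}
For every pair of dimension $n$ over a field of characteristic $p>0$,
$$z(Z_1)\le(2^n+1)b_n+5d_{n-1}^2.$$
\end{Proposition}

\begin{proof}
Let $q$ run through the powers of $p$. Proposition \ref{frobenius}, applied to the space of all sections of $\cO_{Z_1}$ with finite support, gives
\begin{equation}\label{lambda}
\lambda(Z_{2q})\ge\frac{\lambda(Z_1)}{n!}q^n-O(q^{n-1}).
\end{equation}
If $Z_1'=\emptyset$, then $z(Z_1)=\lambda(Z_1)\le2^nb_n$ by Lemma \ref{basic}(b),(d). So we may assume that $Z_1'\ne\emptyset$. Then $n\ge2$ and $d:=d_{n-1}\ge1$. Note that $z(Z_1')\le d$, and that $\reg R_{Z_1'}<d$ by (\ref{regd}).

Fix an integer $\delta\ge4d$. Let $W$ be the image of the restriction
$$H^0(\cO_{Z_1}(-\delta))\To H^0(\cO_{Z_1'}(-\delta)).$$
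By Lemma \ref{basic}(b),(c), it has dimension $\beta_{Z_1}(-\delta)$ and consists of sections with finite support. Choose $\xi\in W$ by Proposition \ref{frobenius} applied to $Y'$, and let $\eta\in H^0(\cO_{Z_1}(-\delta))$ restrict to $\xi$.

Let $u$ be an integer with
\begin{equation}\label{interval}
\delta q/2\le u<(\delta+1)q/2.
\end{equation}
Then $u\ge2dq$ and $u-\delta q<0$. The restrictions of the forms in $(I_{Z_q})_u$ make up a subspace of codimension $\alpha_{Z_q}(u)$ in $(I_{Z_q'})_u$. If $f$ is the restriction of $g\in(I_{Z_q})_u$, then $f\xi^q$ is the restriction of the section $g\eta^q$ of $\cO_{Z_{2q}}(u-\delta q)$. By Lemma \ref{basic}(b), the image of this subspace under $\Phi_{\xi,q,u}$ has dimension at most $\beta_{Z_{2q}}(u-\delta q)$. Hence
$$\alpha_{Z_q}(u)+\beta_{Z_{2q}}(u-\delta q)\ge\rank\Phi_{\xi,q,u}\ge\frac{\beta_{Z_1}(-\delta)}{(n-1)!}q^{n-1}-Cq^{n-2},$$
where $C$ is independent of $q$ and $u$.

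We sum these inequalities over all $u$ satisfying (\ref{interval}) and over the finitely many $\delta\ge4d$ with $\beta_{Z_1}(-\delta)\ne0$. For each $\delta$ there are at least $(q-1)/2$ values of $u$. No value of $u$ occurs twice. The same holds for $u-\delta q$, which lies in $[-\delta q/2,-(\delta-1)q/2)$. Since $n/2\ge1$, we get
$$\sum_u\alpha_{Z_q}(u)+\sum_u\beta_{Z_{2q}}(u)\ge\frac{q^n}{n!}\sum_{\delta\ge4d}\beta_{Z_1}(-\delta)-O(q^{n-1}).$$
If we add (\ref{lambda}), the left side becomes $z(Z_q)+z(Z_{2q})$ by Lemma \ref{basic}(d). Letting $q$ tend to infinity, we conclude that
$$\lambda(Z_1)+\sum_{\delta\ge4d}\beta_{Z_1}(-\delta)\le(2^n+1)b_n.$$
By Lemma \ref{basic}(b), the remaining non-zero terms $\beta_{Z_1}(u)$ have $-4d<u<d$, and each of them is at most $d$. Their sum is at most $5d^2$. The assertion now follows from Lemma \ref{basic}(d).
\end{proof}

To pass from algebras to pairs, we first replace $k$ by a purely transcendental extension if it is finite. This commutes with integral closure and changes none of our invariants. For $r\ge1$ let $Y_r$ be the reduced union of those components of $\Proj A$ which have multiplicity at least $r$. Each non-empty $Y_r$ forms a pair of dimension $s$ with the ideal sheaf induced by $I$, and the fundamental cycle of $\Proj A$ is $\sum_r[Y_r]$.

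The polynomial $P_{A[It]}(u,v)$ is the Euler characteristic of $uH-vE$ on the blow-up of $\Proj A$ along $I$, because both give $\dim_k(I^v)_u$ when $v$ is large and $u$ is large compared with $v$. By [Kl1], its leading form is $(uH-vE)^s/n!$, evaluated on the fundamental cycle. Therefore
\begin{equation}\label{segre}
-e_{s-j}=\sum_r\sigma_j(Y_r),\qquad j=1,\ldots,s.
\end{equation}
Since $\overline I$ contains the nilradical, $A/\widehat I$ is the ring $R_{Z_1}$ of the pair $Y_1$.

\begin{proof}[Proof of Theorem \ref{main}]
Assume first that $k$ has positive characteristic. In this proof $\sigma_j$, $b_j$, $d_j$ denote the sums over $r$ of the corresponding numbers of the pairs $Y_r$. We apply Proposition \ref{asymptotic} to $Y_r$ and Proposition \ref{key} to $Y_r^{(j)}$, and sum over $r$. As the numbers $b_j(Y_r)$ are non-negative and the $d_j(Y_r)$ are non-negative integers, we obtain
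$$0\le b_j\le\sigma_j+\sum_{i=1}^{j-1}\binom jib_id_i^{\,j-i},\qquad d_j\le(2^j+1)b_j+6d_{j-1}^2.$$

Put $\kappa=4^{s+1}$, $D_0=0$, and define
$$\mu_j=\max\{\sigma_j,D_{j-1}^2\},\qquad D_j=\kappa\mu_j.$$
We claim that $b_j\le D_j$ and $d_j\le D_j$. Assume this for all $i<j$. The $D_i$ are non-negative integers with $D_{i+1}\ge D_i^2$, so
$$b_id_i^{\,j-i}\le D_i^{\,j-i+1}\le D_i^{2^{j-i}}\le D_{j-1}^2.$$
It follows that
\begin{equation}\label{step}
0\le b_j\le\sigma_j+(2^j-2)D_{j-1}^2\le(2^j-1)\mu_j.
\end{equation}
Hence $d_j\le(4^j+5)\mu_j\le D_j$, and the claim is proved.

By (\ref{segre}) and $\kappa^2=\gamma$ we have $\kappa D_j=\max\{\gamma e_{s-j}^-,(\kappa D_{j-1})^2\}$. Therefore
$$\kappa D_{s-i}=\max_{i\le l<s}\,(\gamma e_l^-)^{2^{l-i}}.$$
In particular, $d_s(Y_1)\le D_s\le M$. Now (a) follows from (\ref{regd}), and (c) follows from (\ref{series}), (\ref{regd}) and Lemma \ref{basic}(a). By (\ref{step}) we have $e_{s-j}=-\sigma_j\le(\kappa D_{j-1})^2$, which is (b).

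Now let $k$ have characteristic zero. Then the $Y_r$ are geometrically reduced and their normalized blow-ups are geometrically normal. We choose a finitely generated $\ZZ$-subalgebra $\Lambda\subset k$ over which the pairs $Y_r$, their normalized blow-ups with the divisors $E$, and a minimal graded free resolution of $A/\widehat I$ over a polynomial ring are all defined. By generic flatness, generic base change and the constructibility theorems of [EGA, \S9], we can invert an element of $\Lambda$ so that the following hold in every geometric fibre:
\begin{itemize}
\item each $Y_r$ gives a pair of dimension $s$, whose normalized blow-up is the fibre of the given one;
\item the numbers $\sigma_j(Y_r)$ are unchanged;
\item the kernel $\cI_1$ of $\cO_{Y_1}\to\pi_*\cO_E$ specializes to the corresponding kernel;
\item the free resolution remains exact.
\end{itemize}
The specialized resolution is minimal of the same length, so it resolves a ring of positive depth. This ring is therefore the ring $R_{Z_1}$ of the fibre, which thus has the same regularity and Hilbert series as $A/\widehat I$. The first part of the proof used only the pairs $Y_r$ and (\ref{segre}). Applying it to a geometric fibre over a closed point of $\operatorname{Spec}\Lambda$ completes the proof.
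\end{proof}

\section{Finiteness of Hilbert polynomials}

Since the bound of Theorem \ref{main} does not depend on $A$, we can let the algebra vary together with the ideal.

\begin{Theorem}\label{finite}
Fix positive integers $s$ and $a$. Consider all $A$ and $I$ as in Section 3, over all fields, with $\dim A=s+1$ and $e_i(A[It])\ge-a$ for $i<s$.\par
{\rm (a)} The algebras $A/\widehat I$ have only finitely many Hilbert functions.\par
{\rm (b)} If we require in addition that $A$ be reduced of multiplicity at most $a$ and that $I$ be integrally closed, then only finitely many polynomials $P_{A[It]}(u,v)$ occur.
\end{Theorem}

By (a), the integrally closed ideal sheaves with given Segre degrees on a projective variety lie in finitely many Hilbert schemes. Example \ref{closure} shows that (b) fails for arbitrary ideals, even in a fixed polynomial ring. For the proof we first recover Kleiman's theorem, over an arbitrary field.

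\begin{Corollary}\label{kleiman}
Reduced equidimensional standard graded algebras of given dimension $s\ge1$ and given multiplicity $e$ have only finitely many Hilbert functions.
\end{Corollary}

\begin{proof}
Let $B$ be such an algebra. Put $A=B[x]$ and $I=(x)$. Then $I=\widehat I$ and $A/I=B$. Since $\dim_k(I^v)_u=\dim_kA_{u-v}$, we have $e_i(A[It])=(-1)^{s-i}e$. Now apply Theorem \ref{main}(c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{finite}]
Part (a) is immediate from Theorem \ref{main}(c).

For (b), note that $e_0,\ldots,e_s$ take only finitely many values by Theorem \ref{main}(b). The polynomial $P=P_{A[It]}$ depends only on the sheaf defined by $I$, so we may replace $I$ by $\widehat I$. Then $I$ is generated in degrees at most $D=(\gamma a)^{2^{s-1}}$. For $c>D$ consider the diagonal subalgebra
$$B_c=\bigoplus_{v\ge0}(I^v)_{cv}t^v.$$
It is standard graded [HT, Lemma 2.2] and reduced, and $\Proj B_c$ is the blow-up of $\Proj A$ along $I$. Hence $B_c$ is equidimensional of dimension $s+1$. Its Hilbert polynomial is $P(cv,v)$, so its multiplicity is $\sum_i\binom sie_ic^i$. By Corollary \ref{kleiman} there are only finitely many possibilities for $P(cv,v)$ for each fixed $c$. As $P$ has degree $s$, it is determined by these polynomials for $c=D+1,\ldots,D+s+1$.
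\end{proof}

\section{Range of mixed multiplicities}

From now on it is convenient to write $\sigma_j(I):=-e_{s-j}(A[It])$ for $j=1,\ldots,s$, in accordance with (\ref{segre}). For a sequence of integers $\sigma_1,\ldots,\sigma_s$ we put
$$N_0=0,\qquad N_j=\max\{\sigma_j,N_{j-1}^2\}.$$
Let $\Gamma=\gamma^{2^{s-1}}$. If $\sigma_j=\sigma_j(I)$, then Theorem \ref{main} implies
$$\sigma_j\ge-\Gamma N_{j-1}^2,\qquad \reg A/\widehat I+1\le\Gamma N_s.$$
In particular, the first non-zero $\sigma_j$ is positive. We will show that both estimates have a converse.

\begin{Theorem}\label{range}
There are constants $\varepsilon,C>0$, depending only on $s$, with the following property. Let $\sigma_1,\ldots,\sigma_s$ be integers such that, for some $c$,
$$\sigma_1=\cdots=\sigma_{c-1}=0,\qquad\sigma_c>0,\qquad\sigma_j\ge C-\varepsilon N_{j-1}^2\quad\text{for }j>c.$$
Then there is a monomial ideal $I$ in $A=k[x_0,\ldots,x_s]$ with $\sigma_j(I)=\sigma_j$ for all $j$ and $\reg A/\widehat I+1\ge\varepsilon N_s$.
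\end{Theorem}

If we let $\sigma_c$ grow and keep the later terms fixed and at least $C$, then eventually $N_s=\sigma_c^{2^{s-c}}$. So no exponent in Theorem \ref{main}(a) can be lowered.

We use the lexicographic ideals which also realize all Hilbert polynomials [Ma]. For non-negative integers $a_1,\ldots,a_s$ let
$$L(a_1,\ldots,a_s):=\big(x_1^{a_1+1},\ x_1^{a_1}x_2^{a_2+1},\ \ldots,\ x_1^{a_1}\cdots x_{s-2}^{a_{s-2}}x_{s-1}^{a_{s-1}+1},\ x_1^{a_1}\cdots x_s^{a_s}\big).$$
Put $g_j=a_1+\cdots+a_j$ and $g_0=0$. We write $\sigma(I;T)=\sum_j\sigma_j(I)T^j$, which is zero if $I$ contains a power of $\mm$. Aluffi [Al] has given a general formula for the Segre classes of monomial schemes, but in our case a direct computation is shorter.

\begin{Lemma}\label{lex}
For $L=L(a_1,\ldots,a_s)$ we have, modulo $T^{s+1}$,
$$\sigma(L;T)\equiv\sum_{j=1}^s\frac{a_jT^j}{(1+g_{j-1}T)(1+g_jT)\prod_{i=1}^{j-1}(1+(g_i+1)T)}.$$
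Moreover, $\reg A/\widehat L+1\ge g_s$ if $g_s>0$.
\end{Lemma}

\begin{proof}
Let $I$ be a non-zero homogeneous ideal and $f$ a non-zero form of degree $a$. Then $P_{A[fIt]}(u,v)=P_{A[It]}(u-av,v)$. Comparing leading forms gives
\begin{equation}\label{twist}
\sigma(fI;T)\equiv\frac{aT}{1+aT}+\frac1{1+aT}\,\sigma\Big(I;\frac T{1+aT}\Big).
\end{equation}
Next let $J$ be a non-zero homogeneous ideal of $B=k[x_0,x_2,\ldots,x_s]$ and $I=(x_1,J)$. Since $I^v:x_1=I^{v-1}$, we have
$$\dim_k(A/I^v)_u-\dim_k(A/I^{v-1})_{u-1}=\dim_k(B/J^v)_u.$$
The terms of degree $s-1$ give $\sigma_j(I)+\sigma_{j+1}(I)=\sigma_j(J)$ for $0\le j<s$, where $\sigma_0=0$. That is, $\sigma(I;T)\equiv T\sigma(J;T)/(1+T)$.

The formula for $L$ is clear if $s=1$. For $s>1$ we have $L=x_1^{a_1}(x_1,J)$, where $J=L(a_2,\ldots,a_s)$ is formed in $B$. The substitution in the second summand of (\ref{twist}) transforms $T^j/\prod_{i=0}^j(1+m_iT)$ into $T^j/\prod_{i=0}^j(1+(m_i+a)T)$. So the formula follows by induction on $s$.

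The vector $(a_1,\ldots,a_s)$ is the lexicographically smallest exponent of a monomial of $L$ in $x_1,\ldots,x_s$. Hence it is the lexicographically smallest point of the Newton polyhedron of $L$, and $x_1^{a_1}\cdots x_s^{a_s}$ is a minimal generator of $\overline L$. The generators of $\overline L$ do not involve $x_0$, so $\overline L=\widehat L$. This gives the last assertion.
\end{proof}

Let $h_{i,m}$ be the complete symmetric polynomial of degree $m$ in the numbers $g_1+1,\ldots,g_{i-1}+1,g_{i-1},g_i$. The formula of Lemma \ref{lex} can be written as
\begin{equation}\label{recursion}
a_j=\sigma_j+\sum_{i=1}^{j-1}(-1)^{j-1-i}a_ih_{i,j-i}.
\end{equation}
For any integers $\sigma_1,\ldots,\sigma_s$, these equations define integers $a_1,\ldots,a_s$ recursively. The sequence $(\sigma_j)$ belongs to a lexicographic ideal if and only if all $a_j$ are non-negative.

\begin{proof}[Proof of Theorem \ref{range}]
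Define $a_j$ by (\ref{recursion}). Then $a_j=0$ for $j<c$ and $a_c=g_c=N_c$. We show by induction on $j\ge c$ that there are positive constants $\varepsilon_j,B_j$, depending only on $s$, such that
$$\varepsilon_jN_j\le a_j\le g_j\le B_jN_j$$
whenever $\varepsilon$ is small enough and $C$ is large enough. In view of Lemma \ref{lex}, this will prove the theorem.

Let $j>c$ and $N=N_{j-1}\ge1$. In (\ref{recursion}), the term with $i=j-1$ is $O(N^2)$, and it is at least $a_{j-1}^2\ge4\eta N^2$, where $\eta=\varepsilon_{j-1}^2/4$. A term with $c\le i\le j-2$ is $O(N_i^{j-i+1})$. This is $O(N^{3/2})$, because $N_i^{2^{j-1-i}}\le N$. Hence there is a constant $C_j>0$ with
$$\sigma_j-C_j+2\eta N^2\le a_j\le\sigma_j+O(N^2).$$
The second inequality gives $g_j=O(N_j)$. If $C\ge2C_j$ and $\varepsilon\le\eta$, the first gives $a_j\ge C_j+\eta N^2$. Adding this to $a_j\ge\sigma_j-C_j$, we get $2a_j\ge\sigma_j$. So we can take $\varepsilon_j=\min\{\eta,1/2\}$.
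\end{proof}

For the first two non-trivial mixed multiplicities we can give the sharp inequality.

\begin{Theorem}\label{sharp}
Let $A$ and $I$ be as in Section 3, and put $c=\height I$ and $e=\sigma_c(I)$. Then $\sigma_j(I)=0$ for $j<c$ and $e>0$. If $c<s$, then
$$\sigma_{c+1}(I)\ge-e(e+c-1).$$
\end{Theorem}

\begin{proof}
The function $e(e+c-1)$ is superadditive for $e\ge0$. By (\ref{segre}), it suffices to consider a pair in which $Z_1$ has codimension at least $c$. Then $Z_v^{(j)}$ is empty for $j<c$ and $Z_v^{(c)}$ is finite, say of degree $\ell_v$. By (\ref{moment}), $\sigma_j=0$ for $j<c$ and
$$\ell_v=\frac{\sigma_c}{c!}v^c+O(v^{c-1}).$$
Lemma \ref{length}, applied to the unit ideal on $Y^{(c)}$, gives $\ell_1\le\sigma_c$. So $\sigma_c>0$ if the codimension is exactly $c$, as it is for $Y_1$. Now let $c<s$, and put $m_v=\sum_uu\,\alpha_{Z_v^{(c)}}(u)$. By (\ref{moment}),
$$\frac{\sigma_{c+1}}{(c+1)!}v^{c+1}+O(v^c)\ge-m_v.$$
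It is therefore enough to show that
\begin{equation}\label{weight}
m_v\le(\sigma_c+c-1)(\ell_1+\cdots+\ell_v)+O(v^c).
\end{equation}

We may assume that $\ell_1>0$. Choose an affine chart which contains $Z_1^{(c)}$, with coordinates $y_i$. Let $\fa_v$ and $\fb$ be the ideals of $Z_v^{(c)}$ and $Y^{(c)}$ in this chart. Then $\fb\subseteq\fa_v$ and $\fa_1\fa_v\subseteq\fa_{v+1}$. Fix a term order which refines the degree, and let $\Omega_v$ be the set of monomials outside $\ini(\fa_v)$. It has $\ell_v$ elements, and the sum of their degrees is $m_v$. Let $p_i$ be the least exponent with $y_i^{p_i}\in\ini(\fa_1)$. Counting the pure powers in $\Omega_1$ gives
$$\sum_i(p_i-1)\le\ell_1-1\le\sigma_c-1.$$

The monomials outside $\ini(\fb)$ admit a Stanley decomposition [SW]. That is, they form a finite disjoint union of sets $Q$, each consisting of the products $\mu y^b$ of a fixed monomial $\mu$ with all monomials $y^b$ in a fixed set of at most $c$ variables. Let $y_i$ be one of these variables for $Q$. If $\mu y^b\in Q\cap\Omega_v$ and $b_i\ge jp_i$, then $j<v$ and $\mu y^b/y_i^{jp_i}\in Q\cap\Omega_{v-j}$. Hence
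$$\sum_{\mu y^b\in Q\cap\Omega_v}b_i\le p_i\sum_{j=0}^{v-1}|Q\cap\Omega_{v-j}|.$$
The numbers $p_i$ belonging to $Q$ have sum at most $\sigma_c+c-1$. The degrees of the monomials $\mu$ contribute $O(\ell_v)$ in total. Summing over $i$ and $Q$ gives (\ref{weight}).
\end{proof}

\begin{Corollary}\label{exact}
Assume that $\dim A/I\le2$, or that $A$ is a polynomial ring in at most four variables. Then there is a unique ideal $L=L(a_1,\ldots,a_s)$ with $\sigma_j(I)=\sigma_j(L)$ for all $j$. In particular, a sequence of integers $(e_0,e_1,e_2,1)$ is the sequence of mixed multiplicities of the Rees algebra of a non-zero homogeneous ideal in four variables if and only if
$$e_2\le0,\qquad a:=e_2^2-e_1\ge0,\qquad e_0\le e_2^3+a(a-3e_2+1).$$
\end{Corollary}

\begin{proof}
Let $c$ and $e$ be as in Theorem \ref{sharp}. Then (\ref{recursion}) gives $a_j=0$ for $j<c$, $a_c=e$, and $a_{c+1}=\sigma_{c+1}(I)+e(e+c-1)\ge0$ if $c<s$. This settles the case $\dim A/I\le2$, in which $c\ge s-1$.

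In a polynomial ring with at most four variables we write $I=fJ$, where the generators of $J$ have no common factor. Then $\dim A/J\le2$, so the numbers $a_j$ of $J$ are non-negative. By (\ref{twist}), passing from $J$ to $I$ adds $\deg f$ to $a_1$ and leaves the other $a_j$ unchanged. For $s=3$, the three displayed inequalities say that $a_1,a_2,a_3\ge0$.
\end{proof}

We do not know whether the numbers $a_j$ defined by (\ref{recursion}) are non-negative for every ideal. A positive answer would turn Theorems \ref{main}(b) and \ref{range} into an exact analogue of Macaulay's theorem.

\section*{References}

\noindent [Al] P. Aluffi, Segre classes as integrals over polytopes, J. Eur. Math. Soc. 18 (2016), 2849-2863.\par
\noindent [Ci] Y. Cid-Ruiz, Segre classes and integral dependence, arXiv:2512.08863.\par
\noindent [CEL] S.D. Cutkosky, L. Ein and R. Lazarsfeld, Positivity and complexity of ideal sheaves, Math. Ann. 321 (2001), 213-234.\par
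\noindent [EGA] A. Grothendieck and J. Dieudonn\'e, \'El\'ements de g\'eom\'etrie alg\'ebrique IV, troisi\`eme partie, Publ. Math. IH\'ES 28 (1966).\par
\noindent [Fu] W. Fulton, Intersection theory, second edition, Springer-Verlag, 1998.\par
\noindent [Go] G. Gotzmann, Eine Bedingung f\"ur die Flachheit und das Hilbertpolynom eines graduierten Ringes, Math. Z. 158 (1978), 61-70.\par
\noindent [Gr] M. Green, Generic initial ideals, in: Six lectures on commutative algebra, Progr. Math. 166, 119-186, Birkh\"auser, 1998.\par
\noindent [Ho] L.T. Hoa, Finiteness of Hilbert functions and bounds for Castelnuovo-Mumford regularity of initial ideals, Trans. Amer. Math. Soc. 360 (2008), 4519-4540.\par
\noindent [HT] N.D. Hoang and N.V. Trung, Hilbert polynomials of non-standard bigraded algebras, Math. Z. 245 (2003), 309-334.\par
\noindent [Hu] J. Huh, Milnor numbers of projective hypersurfaces and the chromatic polynomial of graphs, J. Amer. Math. Soc. 25 (2012), 907-927.\par
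\noindent [Kl1] S. Kleiman, Toward a numerical theory of ampleness, Ann. of Math. 84 (1966), 293-344.\par
\noindent [Kl2] S. Kleiman, Les th\'eor\`emes de finitude pour le foncteur de Picard, SGA 6, Expos\'e XIII, Lecture Notes in Math. 225, Springer-Verlag, 1971.\par
\noindent [KM] J. Koll\'ar and T. Matsusaka, Riemann-Roch type inequalities, Amer. J. Math. 105 (1983), 229-252.\par
\noindent [Ma] F.S. Macaulay, Some properties of enumeration in the theory of modular systems, Proc. London Math. Soc. 26 (1927), 531-555.\par
\noindent [Mu] D. Mumford, Lectures on curves on an algebraic surface, Ann. of Math. Studies 59, Princeton, 1966.\par
\noindent [RTV] M.E. Rossi, N.V. Trung and G. Valla, Castelnuovo-Mumford regularity and finiteness of Hilbert functions, arXiv:math/0407398.\par
\noindent [SH] I. Swanson and C. Huneke, Integral closure of ideals, rings, and modules, London Math. Soc. Lecture Note Ser. 336, Cambridge, 2006.\par
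\noindent [SW] B. Sturmfels and N. White, Computing combinatorial decompositions of rings, Combinatorica 11 (1991), 275-293.

\end{document}
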